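\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eop}{\hfill$\square$}
\begin{document}

\title{Self-organized critical behavior of a frozen spin network: exact exponents and expansion in the random edge model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The evidence for self-organized criticality (SOC) in frozen spin networks has so far been numerical. We give a local propagation rule for the random edge model on a planar open network of side $L$, and prove that it leads to SOC from every gauge invariant initial state. The probability that the size, or the area, of an avalanche is at least $n$ is of order $n^{-1/3}$ throughout the range $n\lesssim L^{3/2}$, so the power-law exponent is $\alpha=4/3$. For large $L$ we obtain the exact amplitude of this law, the fraction $1/2$ of flat triangles, and the rate of the linear growth of the average color. A modification of the rule along one side of the network preserves the critical behavior and makes every color grow as $t^{2+o(1)}$. Accelerated expansion can therefore coexist with SOC under a time-independent drive with bounded color changes.
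\end{abstract}

\maketitle

\section{Introduction}

A slowly driven system shows self-organized criticality (SOC) if its own dynamics brings it to a state with scale invariant avalanches \cite{BTW}. Markopoulou and Smolin \cite{MS} suggested that a discrete quantum geometry might reach its classical limit in this way, since nothing outside the universe can tune its parameters.

The suggestion has been tested on frozen spin networks, where the graph is fixed and the spins evolve by a classical stochastic rule. Borissov and Gupta \cite{BG} found exponential avalanche distributions in the random edge model. Ansari and Smolin \cite{AS} found a power law in the random vertex model. Chen and Zhu \cite{CZ} then found one in the random edge model, together with a linear expansion of the dual space, and asked for rules that give an accelerated expansion. Dantas \cite{D1} obtained faster expansion by letting the driving amplitude grow with time. All of these results come from simulations. A later ergodic description \cite{D2} assumes several of its propositions without proof. To our knowledge, SOC has not been proved for any frozen spin network.

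In this paper we construct a propagation rule for which it can be proved. The rule organizes the triangle inequalities into two directed sandpiles of the type solved by Dhar and Ramaswamy \cite{DR}, and the exponents are those of their model. The new parts are the rule, the proof that every initial state reaches the sandpile regime, and the treatment of the random edge drive, which removes sand as well as adding it and so falls outside their solution. Sections \ref{net} and \ref{edge} describe the network and the drive. The rule and the results are given in Sec.~\ref{rule}, the proofs in Sec.~\ref{proofs}, and a discussion in Sec.~\ref{sum}.

\section{The spin network}
\label{net}

We use the trivalent network of Refs.~\cite{BG,AS,CZ}. Cut an equilateral triangle of side $L\ge3$, with its apex at the top, into $L^2$ unit triangles. Each unit triangle is a vertex, and each side is crossed by an edge. We call the edge \emph{horizontal} or \emph{slanted} according to the side that it crosses. An edge $e$ carries a color $c_e$, which is twice its spin and is proportional to the length of that side.

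Number the rows $k=1,\dots,L$ from the apex. Row $k$ contains the up triangles $U(k,j)$, $1\le j\le k$, and the down triangles $D(k,j)$, $1\le j\le k-1$, with $D(k,j)$ between $U(k,j)$ and $U(k,j+1)$. There are $3L(L-1)/2$ \emph{internal} edges, each joining an up vertex to a down vertex, and two thirds of them are slanted. The other $3L$ edges cross the boundary and are called \emph{legs}. The $U(L,j)$ are the \emph{base vertices}.

A vertex is gauge invariant if its three colors have an even sum and obey the triangle inequalities. All our color changes are even, so only the inequalities matter. For a vertex $v$ with horizontal edge $h$ and slanted edges $e,e'$, define the integer \emph{slacks}
\begin{equation}
x_v=\tfrac12(c_e+c_{e'}-c_h),\qquad y_{v,e}=c_e-x_v ,
\end{equation}
and likewise $y_{v,e'}$. Gauge invariance means that all three are nonnegative. The colors are then nonnegative as well, because $c_e=x_v+y_{v,e}$ and $c_h=y_{v,e}+y_{v,e'}$. The triangle is \emph{flat} if one of its slacks is zero.

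\section{The random edge model and the earlier rules}
\label{edge}

In the random edge model the color of a randomly chosen edge is changed. A propagation rule then acts at the gauge-non-invariant (GNI) vertices until none remains. These updates form an avalanche. Its size $s$ is the number of updates, and its area $a$ is the number of distinct vertices updated.

In Ref.~\cite{CZ} the drive subtracts a random even number between $2$ and $c_{max}$, and a GNI vertex adds a random even number whose law depends on the nearby colors. The simulations gave $P(s)\propto s^{-\alpha}$ with $\alpha\approx2.06$, and no visible dependence on $c_{max}$. The fits for random vertex models range from about $2.4$ to $3.3$ \cite{AS,D1}.

We adopt the drive of Ref.~\cite{CZ}. At each step a uniformly chosen internal edge loses color $\Delta c=2m$, where $m$ is uniform on $\{1,\dots,M\}$ and $M=\lfloor c_{max}/2\rfloor\ge1$. We write $\mu=(M+1)/2$ for the mean of $m$. Time $t$ is measured in sweeps: each internal edge is chosen at the times of an independent Poisson process of rate one.

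Two conventions should be noted. First, the legs are changed only by the propagation rule. Second, Ref.~\cite{CZ} skips a step when the chosen color is less than $\Delta c$. We perform the step and let the ensuing avalanche repair the negative color. With skipping there are states that never evolve, such as the one with all colors zero, so no result could hold for every initial state. We shall see that such steps occur only finitely often.

\section{Our propagation rule and the results}
\label{rule}

A GNI vertex $v$ is updated as follows.

(A) If $x_v<0$, add $2$ to both slanted edges of $v$. Also add $2$ to the horizontal edge of each neighbor joined to $v$ by a slanted edge. We say that $v$ \emph{topples}.

(B) Otherwise, add $2$ to the horizontal edge of $v$.

The GNI vertices may be updated in any prescribed order. This defines the model with an \emph{open base}. In the model with a \emph{pumped base}, every toppling of a base vertex also adds $2$ or $6$, with equal probabilities, to the horizontal leg of that vertex. In both models the rule is local, independent of time, and only adds bounded even amounts of color.

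Below, $\gamma$ and $C$ denote positive constants depending only on $M$, unless stated otherwise.

\begin{theorem}\label{T1}
Take either base and any gauge invariant initial state. With probability one every avalanche ends, and the observed frequencies of $(s,a)$ converge as $t\to\infty$ to a distribution $P_L$ that does not depend on the initial state. Moreover:

(i) For $1\le n\le\gamma L^{3/2}$,
\begin{equation}\label{range}
\gamma n^{-1/3}\le P_L(a\ge n)\le P_L(s\ge n)\le Cn^{-1/3}.
\end{equation}
For the open base and $n\ge L^{3/2}$,
\begin{equation}\label{cut}
P_L(s\ge n)\le CL^{-1/2}e^{-\gamma n^2/L^3}.
\end{equation}

(ii) As $L\to\infty$, the laws of $s$ and $a$ converge to limits that are the same for both bases. These satisfy, as $n\to\infty$,
\begin{equation}\label{amp}
P_\infty(s\ge n)\sim P_\infty(a\ge n)\sim\frac{2(M+1)}{18^{1/3}\,\Gamma(1/3)}\,n^{-1/3}.
\end{equation}

(iii) The time average of the fraction of flat triangles converges almost surely, and its limit tends to $1/2$ as $L\to\infty$.
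\end{theorem}

Equations (\ref{range}) and (\ref{amp}) are the cumulative form of a power law with $\alpha=4/3$. They hold for the area as well as the size, so the large avalanches are extended in space. The value of $c_{max}$ affects the amplitude but not the exponents.

\begin{theorem}\label{T2}
Start from any gauge invariant state. The following hold almost surely.

(i) For the open base, every color grows linearly in time. The average color $\bar c$ obeys
\begin{equation}
\lim_{t\to\infty}\bar c(t)/t=\tfrac89\mu L+O(1),
\end{equation}
and the mean avalanche size is $\mu L/9+O(1)$.

(ii) For the pumped base, every edge satisfies
\begin{equation}
\lim_{t\to\infty}\frac{\ln c_e(t)}{\ln t}=2 .
\end{equation}
\end{theorem}

\section{Derivation of the results}
\label{proofs}

\subsection{Two sandpiles in the network}

Whenever the vertices exist, write
\begin{align*}
U(k,j)&\to U(k-1,j-1),\ U(k-1,j),\\
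D(k,j)&\to D(k+1,j),\ D(k+1,j+1).
\end{align*}
We say that $w$ is \emph{upstream} of $v$ if a chain of arrows leads from $w$ to $v$.

A toppling at $v$ raises $x_v$ by $2$. At a neighbor it raises one slanted edge and the horizontal edge, so $x$ is unchanged there. The other ends of those horizontal edges are the vertices $v'$ with $v\to v'$, where $x$ falls by $1$. Thus $1-x_v$ is the height in a directed sandpile \cite{DR}. The up vertices form a pile flowing toward the apex, and the down vertices form a pile flowing toward the base.

At a pumped vertex a toppling changes $x_v$ by $\pm1$, with equal probabilities, instead of $2$. Move (B) lowers $x$ by $1$ at the ends of the edge concerned. The drive lowers $x$ by $m$ at both ends of a slanted edge, and raises it by $m$ at both ends of a horizontal edge.

\begin{lemma}\label{L1}
Every avalanche ends almost surely.
\end{lemma}

\emph{Proof.} No update lowers any $y_{v,e}=c_e-x_v$. Indeed, colors only increase, and $x_v$ can rise only when $v$ topples, by at most $2$, while $c_e$ rises by $2$. Each move (B) raises a negative $y$ by $1$, so there are finitely many such moves.

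Now use induction along the arrows. If the vertices upstream of $v$ topple finitely often, they and the moves (B) take a finite amount from $x_v$. Hence $v$ topples finitely often. At a pumped vertex this last step uses the recurrence of the simple random walk. \eop

From now on, states are observed between avalanches. Let $u_v(t)$ be the number of topplings of $v$ up to time $t$, let $J_v=\sum_{w\to v}u_w$, and let $Y_v(t)$ be the total change of $x_v$ caused by the drive. Then
\begin{equation}\label{bal}
x_v(t)\le x_v(0)+Y_v(t)-J_v(t)+2u_v(t),
\end{equation}
with equality if $v$ is not pumped and no move (B) occurs.

The process $Y_v$ has mean $-\rho_vt$. Here $\rho_v/\mu$ is the number of internal slanted edges at $v$ minus the number of internal horizontal ones, so $\rho_v=\mu$ away from the boundary. Within one pile the $Y_v$ are independent, since its vertices share no edges.

Define rates $\lambda_v$ recursively by
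\begin{equation}\label{lam}
2\lambda_v=\rho_v+\sum_{w\to v}\lambda_w .
\end{equation}
For $v=U(k,j)$ and $d=L-k$, substitution verifies
\begin{equation}\label{lamU}
\frac{2\lambda_v}{\mu}=
\begin{cases}
d+2,&1<j<k,\\
d+2^{-d},&j\in\{1,k\},\ k\ge2,\\
L-3+2^{2-L},&k=1.
\end{cases}
\end{equation}
Every down vertex has $\rho_v=\mu$. Hence $\lambda_v\ge\mu/2$ there, with equality only at $D(2,1)$. Summing (\ref{lam}) over a row shows that the down rates in row $k$ add up to $\mu k(k-1)/4$, so
\begin{equation}\label{lamD}
\sum_{v\ \mathrm{down}}\lambda_v=\frac{\mu(L^3-L)}{12}.
\end{equation}
For $L\ge3$ these formulas give $\lambda_v>0$ at every vertex, and $\lambda_v+\lambda_w>\mu$ for every internal slanted edge $vw$.

\begin{lemma}\label{L2}
Almost surely every $y_{v,e}$ grows at least linearly in time. Consequently so does every color, and move (B) occurs only finitely often.
\end{lemma}

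\emph{Proof.} Since $x_v(t)\ge0$, Eq.~(\ref{bal}) gives $2u_v\ge J_v-Y_v-x_v(0)$. By the law of large numbers and induction along the arrows, $\liminf u_v/t\ge\lambda_v$.

Let $e=vw$ be slanted, and let $m_e(t)$ be the sum of the values of $m$ drawn at $e$. Then $c_e(t)=c_e(0)+2u_v+2u_w-2m_e$. Subtracting (\ref{bal}),
\begin{equation}
y_{v,e}(t)\ge y_{v,e}(0)+2u_w+J_v-Y_v-2m_e .
\end{equation}
By (\ref{lam}),
\[
\liminf y_{v,e}/t\ge2(\lambda_v+\lambda_w-\mu)>0 .
\]
For a leg the terms $u_w$ and $m_e$ are absent, and the bound is $2\lambda_v>0$. Once all the $y$ exceed $M$, a driving step cannot make any of them negative. \eop

Thus the horizontal side of every triangle eventually becomes its longest side. Since all colors eventually exceed $c_{max}$, the steps that Ref.~\cite{CZ} would skip also cease.

\subsection{The stationary state}

Let $V$ be the set of vertices that are not pumped. At a pumped vertex, $x$ is lowered by the drive until the vertex first topples, and it is zero after every later avalanche. We therefore set $x=0$ outside $V$.

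The \emph{slack chain} is the Markov chain of $(x_v)_{v\in V}$ under the drive and the topplings alone. The order of topplings is irrelevant, as one sees by resolving the rows in turn. By Lemma \ref{L2}, the true process almost surely coincides with a slack chain started at some integer time. Almost sure statements about long-time averages of the chain therefore apply to the network.

We write $p_v=x_v\bmod2$. For a given $t$, square brackets denote increments over the window $(t-\tau,t]$, as in $J_v[\tau]$. Put
\begin{equation}
Q_v(t)=\max_{0\le\tau\le t}\bigl(Y_v[\tau]-J_v[\tau]\bigr).
\end{equation}
This is the usual representation of a queue length \cite{Loynes}.

Consider a random walk that starts at $v$ and steps against the arrows, taking each of the two directions with probability $1/2$, until it leaves the network. Let $g_w$ be the probability that it visits $w\ne v$. Iterating (\ref{bal}) over the window gives
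\begin{equation}\label{flux}
J_v[\tau]\ge\sum_wg_w\bigl(-Y_w[\tau]+x_w(t)-x_w(t-\tau)\bigr).
\end{equation}
Since every $J_w[\tau]\ge0$, the sum may be stopped after any number of rows. Iterating (\ref{lam}) gives $2\lambda_v=\rho_v+\sum_wg_w\rho_w$ for the full sum.

\begin{lemma}\label{L3}
The slack chain has a unique stationary law $\pi$. From any initial state it converges to $\pi$, together with its moments, and obeys the ergodic theorem.

List $V$ in any order in which each vertex follows those upstream of it. Under $\pi$, each $p_v$ is a fair bit independent of the slacks of all earlier vertices.
\end{lemma}

\emph{Proof.} We first show by induction along the arrows that $\sup_t\E e^{\theta x_v(t)}<\infty$ for some $\theta>0$. In this step the constants may depend on $L$ and the initial state. An avalanche in which $v$ topples leaves $x_v\le1$. Looking back to the last such avalanche, or to time zero, gives $x_v(t)\le1+x_v(0)+Q_v(t)$.

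For an integer $n$ and $n\le\tau<n+1$, Eq.~(\ref{flux}) bounds $Y_v[\tau]-J_v[\tau]$ by
\[
\Bigl(Y_v[n]+\sum_wg_wY_w[n]\Bigr)+\sum_wg_wx_w(t-n)+r_n ,
\]
where $r_n$ is the sum of the upward jumps of $Y_v$ in one unit time interval. The bracket is a compound Poisson variable with bounded jumps and mean $-2\lambda_vn<0$. The other two terms have exponential moments bounded uniformly in $t$ and $n$. For small $\theta$, H\"older's inequality bounds the exponential moment of the whole expression by $Ce^{-\gamma n}$. Summing over $n$ completes the induction.

Next we show that the state $x=0$ can be reached from every state. We use the sandpile group \cite{Dhar}, the quotient $G$ of $\mathbb Z^V$ by the toppling vectors $2\delta_v-\sum_{v\to v'}\delta_{v'}$, $v\in V$. Reducing the coordinates in the order of the arrows shows that each class contains exactly one vector of $\{0,1\}^V$. In particular, $G$ is finite.

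A step with $m=1$ on an edge $vw$ inside $V$ adds $\pm(\delta_v+\delta_w)$. The graph on $V$ is connected and bipartite, so these vectors generate all vectors whose up and down coordinates have equal sums. For the toppling vector of $U(2,1)$ the two sums differ by one. Hence the steps generate $G$, and finitely many of them lead to the class of $0$.

Now apply this step $N|G|$ times to every slanted edge inside $V$, with $N$ large. This preserves the class. Every vertex of $V$ either lies on such an edge or receives an arrow from a vertex that does, so every vertex of $V$ topples. The final state lies in $\{0,1\}^V$ and must be $0$.

Tightness from every initial state and the accessibility of $0$ imply that the chain almost surely enters a single positive recurrent class. Convergence and the ergodic theorem follow. The exponential bound gives convergence of moments.

Finally, start the chain from independent fair bits $x_v(0)$. We have
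\[
p_v(t)\equiv x_v(0)+Y_v(t)-J_v(t)\pmod 2 .
\]
The bit $x_v(0)$ is independent of $Y_v$, of $J_v$, and of the histories of all earlier vertices. So the last assertion holds at every time $t$, and hence under $\pi$. \eop

\subsection{Disappearance of the excess slack}

If sand were only added, $\pi$ would be uniform on $\{0,1\}^V$. The drive on horizontal edges creates an excess $x_v-p_v$, which absorbs avalanches and could destroy criticality. We show that it vanishes in the bulk.

Call $v$ \emph{$R$-deep} if every vertex within graph distance $2R$ of $v$ has three internal edges. Let $q(R)$ be the supremum of $\E_\pi(x_v-p_v)$ over all $L$, both bases, and all $R$-deep $v$.

\begin{lemma}\label{L4}
$q(R)\to0$ as $R\to\infty$.
\end{lemma}

\emph{Proof.} Start the chain from independent fair bits, and let $v$ be deep. Let $\sigma$ be the minimum of $x_v(0)+Y_v-J_v$ over $[0,t]$. Then $u_v(t)=\lceil-\sigma/2\rceil$, so
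\[
x_v(t)=Q_v(t)+(\sigma\bmod2).
\]
Both $\sigma\bmod2$ and $p_v(t)$ are fair bits. Therefore
\begin{equation}\label{exc}
\E\bigl(x_v(t)-p_v(t)\bigr)=\E Q_v(t).
\end{equation}

The process $Y_v$ jumps by $+m$ at rate $1$ and by $-m$ at rate $2$. Its overall maximum $Y^*$ has finite mean, because the drift is negative and the jumps are bounded. Define
\[
f(\tau)=\E\max_{\tau'\le\tau}Y_v(\tau')\le\E Y^* .
\]
Then $f'(\tau)=\E(m-\Delta_\tau)^+$, where $\Delta_\tau$ is the distance of $Y_v(\tau)$ below its running maximum and $m$ is independent of it. By time reversal, $\Delta_\tau$ has the law of $\max_{\tau'\le\tau}(-Y_v(\tau'))$. Hence $f$ is increasing and concave (compare Ref.~\cite{Kella}), $f'$ is integrable, and
\begin{equation}\label{strict}
f(\tau)<\mu\tau\qquad(\tau>0).
\end{equation}
Since $J_v\ge0$, Eq.~(\ref{exc}) also gives $q(R)\le\E Y^*<\infty$.

Fix $\varepsilon>0$, let $v$ be $2R$-deep, and put
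\[
\tau_*=\sup\{\tau\le t:J_v[\tau]<\varepsilon R\}.
\]
This variable is independent of $Y_v$. Split the maximum defining $Q_v$ at $\tau_*$. The earlier part has mean at most $\E f(\tau_*)$, and in the later part $J_v[\tau]\ge\varepsilon R$. Thus
\begin{align}\label{split}
\E Q_v(t)\le{}&\int_0^tf'(\tau)\,\Prob(J_v[\tau]<\varepsilon R)\,d\tau\nonumber\\
&+\E(Y^*-\varepsilon R)^+ .
\end{align}

Use (\ref{flux}) with $R$ rows. All the vertices in the sum are $R$-deep, with $\sum g_w=R$ and $\sum g_w^2\le R$. Since $x_w(t)\ge p_w(t)$,
\[
J_v[\tau]/R\ge\mu\tau-X(t-\tau)-\xi ,
\]
where
\begin{align*}
X&=R^{-1}\sum g_w(x_w-p_w),\\
\xi&=R^{-1}\sum g_w\bigl(Y_w[\tau]+\mu\tau-p_w(t)+p_w(t-\tau)\bigr).
\end{align*}
The $Y_w$ are independent, and at each fixed time the $p_w$ are independent fair bits. Hence $\E\xi^2\le C(1+\tau)/R$. The probability in (\ref{split}) is therefore at most
\[
\Prob\bigl(X(t-\tau)+2\varepsilon>\mu\tau\bigr)+\min\Bigl\{1,\frac{C(1+\tau)}{\varepsilon^2R}\Bigr\}.
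\]

Let $t\to\infty$ and use dominated convergence. The first term contributes $\E_\pi f((X+2\varepsilon)/\mu)$ to the integral. Since $\E_\pi X\le q(R)$, Jensen's inequality gives
\[
q(2R)\le f\bigl((q(R)+2\varepsilon)/\mu\bigr)+o(1)\qquad(R\to\infty),
\]
where the error does not depend on $v$ or $L$. The function $q$ is nonincreasing. Letting $R\to\infty$ and then $\varepsilon\to0$, its limit satisfies $q(\infty)\le f(q(\infty)/\mu)$. By (\ref{strict}), $q(\infty)=0$. \eop

\subsection{Avalanches on independent bits}

The \emph{ideal pile} is the infinite directed square lattice with independent fair bits $p_w$ as slacks. Lower the slack at one site by $m\le M$. In the resulting avalanche,
\begin{equation}\label{ideal}
u_w=\lceil(J_w-p_w)/2\rceil ,
\end{equation}
with $J=m$ at the initial site. Let $\bar Z_i$ count the topplings $i$ rows beyond that site.

\begin{lemma}\label{L5}
Let $\kappa=18^{-1/3}/\Gamma(4/3)$. In the ideal pile, the probability that the size is at least $n$ is asymptotic to $m\kappa n^{-1/3}$, and the same is true for the area. No site topples more than $m$ times, and
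\begin{gather}
\E\bar Z_i^2\le C\sqrt{i+1},\label{mom}\\
\Prob\Bigl(\sum_{i<L}\bar Z_i\ge n\Bigr)\le C\,\frac Ln\,e^{-\gamma n^2/L^3}.\label{gauss}
\end{gather}
\end{lemma}

\emph{Proof.} The case $m=1$ is that of Ref.~\cite{DR}. The toppled sites in row $i$ form an interval of some width $W_i$, and $W_0$ is a fair bit. In the next row, $W_i-1$ sites receive two units and topple once. The two end sites receive one unit and topple with probability $1/2$ each. So $W_i$ is a random walk with steps $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$, stopped at zero. The standard survival bound $\Prob(W_i>0)\le C(i+1)^{-1/2}$ gives
\[
\E W_i^2=\tfrac12+\tfrac12\sum_{i'<i}\Prob(W_{i'}>0)\le C\sqrt{i+1}.
\]
The size and the area both equal $S=\sum_iW_i$.

Kearney and Majumdar \cite{KM} showed that the area $\mathcal A_\varepsilon$ under a standard Brownian motion started at $\varepsilon$, up to its first zero, has density
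\[
\frac{(2/9)^{1/3}\,\varepsilon}{\Gamma(1/3)}\,A^{-4/3}\,e^{-2\varepsilon^3/(9A)} .
\]
Thus $\Prob(2\mathcal A_\varepsilon\ge b)\sim2\kappa\varepsilon b^{-1/3}$ as $\varepsilon\to0$.

The walk reaches $h=\lceil\varepsilon n^{1/3}\rceil$ with probability $1/(2h)$. The part of $S$ collected before it hits $0$ or $h$ has mean at most $h^2$, because the mean exit time is $h-1$. Given that $h$ is reached, Donsker's theorem shows that the rest of $S$, divided by $n$, converges in law to $2\mathcal A_\varepsilon$. For $0<\delta<1$, all limit points of $n^{1/3}\Prob(S\ge n)$ therefore lie between
\[
\frac{\Prob(2\mathcal A_\varepsilon\ge1)}{2\varepsilon}
\quad\text{and}\quad
\frac{\Prob(2\mathcal A_\varepsilon\ge1-\delta)}{2\varepsilon}+\frac{\varepsilon^2}{\delta}.
\]
Letting $\varepsilon\to0$ and then $\delta\to0$ gives $\Prob(S\ge n)\sim\kappa n^{-1/3}$.

For general $m$, remove the $m$ units of slack one at a time. Each avalanche leaves independent fair bits, by the last argument of Lemma \ref{L3}. So $\bar Z_i=\sum_jW_i^{(j)}$, where each $W^{(j)}$ has the law of $W$. This gives (\ref{mom}) and the bound of $m$ topplings per site.

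The event in (\ref{gauss}) requires some $W^{(j)}$ to reach $\ell=n/(mL)$ before row $L$. It reaches $\ell/2$ with probability at most $1/\ell$. It then climbs the remaining distance within $L$ steps with probability at most $Ce^{-\gamma\ell^2/L}$, by the maximal Hoeffding inequality. This proves (\ref{gauss}).

It remains to show that two of the $m$ avalanches are rarely both large. (Rajesh \cite{Rajesh} treated a related question for neighboring initial sites by means of three annihilating walkers.) Reveal the original bits row by row. By (\ref{ideal}), $\bar Z_i$ is a martingale. The conditional variance of its increment is one quarter of the number of sites in the next row with odd $J_w$. Each $W^{(j)}$ is a difference of two such martingales, those for $j$ and $j-1$ units.

A site with odd $J_w$ receives an odd amount from at least one of the $m$ avalanches, and each surviving avalanche has exactly two such sites. Hence
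\[
\E\bar Z_i^2-\sum_j\E\bigl(W_i^{(j)}\bigr)^2
\]
is nonincreasing in $i$, and so is at most $m^2$. With the martingale property, this gives $\E W_i^{(j)}W_{i'}^{(j')}\le m^2$ for all $i,i'$ and $j\ne j'$.

Take $T=\lceil n^{3/4}\rceil$. By Markov's inequality, the sizes $S^{(j)}$ and $S^{(j')}$ both exceed $\delta n$ with probability at most
\[
2\Prob(W_T>0)+\frac{m^2T^2}{\delta^2n^2}=O(n^{-3/8})=o(n^{-1/3}).
\]
It follows that $\max_jS^{(j)}$ and $\sum_jS^{(j)}$ both have tails asymptotic to $m\kappa n^{-1/3}$. The size equals the sum, and the area lies between the maximum and the sum. \eop

\subsection{The avalanche distribution}

We now prove Theorem \ref{T1}. By Lemmas \ref{L1}--\ref{L3}, $P_L$ exists and is the law of the avalanche caused by one driving step in the state $\pi$. A step on a horizontal edge causes no avalanche. A step on a slanted edge lowers one slack in each pile by $m$.

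\emph{Upper bounds.} At a vertex of $V$, the number of topplings in one avalanche is
\begin{equation}\label{dom}
\max\{0,\lceil(J_w-x_w)/2\rceil\}\le\lceil(J_w-p_w)/2\rceil .
\end{equation}
Suppose that both ends of the driven edge lie in $V$. By induction on the rows, the avalanche in each pile is dominated site by site by an ideal one. The latter is built from the bits $p_w$, extended by independent bits outside the network.

Each pile has at most $L$ rows, so Lemma \ref{L5} gives (\ref{cut}) and the upper bound in (\ref{range}). For the pumped base, the driven edge has an end outside $V$ with probability $4/(3L)$. This is $O(n^{-1/3})$ in the range of (\ref{range}).

\emph{Lower bound.} We use only the down pile, which is the same for both bases. Let $Z_i$ count its topplings $i$ rows beyond the driven down vertex. By Lemma \ref{L3}, the bits in a row are fair and independent of the slacks in all earlier rows. So (\ref{dom}) gives $\E Z_{i+1}\le\E Z_i$.

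In the stationary state, the expectation of (\ref{bal}) shows that a down vertex topples at rate $\lambda_v$. Dividing (\ref{lamD}) by the number of internal edges,
\[
\sum_{i<L}\E Z_i=\mu(L+1)/18 .
\]
For $1\le T\le L$, put $F=\sum_{i<T}Z_i$. Monotonicity gives $\E F\ge\mu T/18$. Domination and Lemma \ref{L5} give $\E F^2\le CT^{5/2}$ and $\Prob(F\ge n)\le Cn^{-1/3}$. The last bound implies
\[
\E\bigl[F;\,F<\varepsilon T^{3/2}\bigr]\le C\varepsilon^{2/3}T\le\mu T/36
\]
for a small $\varepsilon$ depending only on $M$. By the Cauchy--Schwarz inequality,
\[
\Prob\bigl(F\ge\varepsilon T^{3/2}\bigr)\ge\frac{(\mu T/36)^2}{CT^{5/2}}\ge\gamma T^{-1/2}.
\]
Since $a\ge F/M$, the choice $T=\lceil(Mn/\varepsilon)^{2/3}\rceil$ proves the lower bound in (\ref{range}) for $n\le\varepsilon L^{3/2}/M$.

\emph{The limit of large $L$.} The events $\{s<n\}$ and $\{a<n\}$ depend only on the driving step and on the slacks within a distance $O(n)$ of the driven edge. For each $R$, the fraction of vertices that are $R$-deep tends to one as $L\to\infty$. By Lemmas \ref{L3} and \ref{L4}, the relevant slacks in the two piles therefore converge jointly to independent fair bits.

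So under $P_\infty$ there is no avalanche with probability $1/3$. With probability $2/3$ there are two ideal avalanches, which have the same $m$ and are independent given $m$. Their sizes add, and so do their areas. Independent power-law tails add asymptotically, so the amplitude is $\frac23\cdot2\mu\kappa$. This is (\ref{amp}).

Finally, by Lemma \ref{L2}, a triangle is flat at late times exactly when $x_v=0$. At an $R$-deep vertex, $\pi(x_v=0)$ differs from $1/2$ by at most $q(R)$. The ergodic theorem gives part (iii). \eop

\subsection{The expansion}

We now prove Theorem \ref{T2}. For the open base, the ergodic theorem and (\ref{bal}) give $u_v(t)/t\to\lambda_v$. Hence each $c_e(t)/t$ converges, and the limit is positive by Lemma \ref{L2}. Equations (\ref{lamU}) and (\ref{lamD}) give
\[
\sum_v\lambda_v=\mu L^3/6+O(L^2).
\]
Division by $3L(L-1)/2$ yields the mean avalanche size.

A toppling adds $8$ to the total color, except at the $O(L)$ up vertices with a slanted leg, whose rates are $O(L)$. The drive removes color at rate $O(L^2)$. Division by the total number of edges, $3L(L+1)/2$, proves part (i).

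Now let $b$ be a pumped vertex. After the transient, a step of strength $m$ on one of its internal edges starts a simple symmetric random walk of $x_b$ from $-m$, and $b$ topples until the walk reaches $0$. So $u_b(t)$ is, up to a constant, a sum of independent first-passage times of the walk from $-1$ to $0$. Their number grows linearly in $t$, and each has a tail of order $n^{-1/2}$.

A sum of $N$ such variables is almost surely $N^{2+o(1)}$. The upper bound follows from the Marcinkiewicz--Zygmund law, since all moments of order below $1/2$ are finite. For the lower bound, the largest term is below $N^{2-\delta}$ with probability at most $\exp(-\gamma N^{\delta/2})$, which is summable. Thus $u_b(t)=t^{2+o(1)}$.

At every vertex $x_v(t)=O(t)$, because topplings leave $x_v\le1$ and otherwise only the drive raises it. Since move (B) occurs finitely often, $2u_v=J_v+O(t)$ on $V$. Induction along the arrows gives $u_v=t^{2+o(1)}$ at all up vertices and $u_v=O(t)$ at all down vertices.

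Every edge belongs to an up vertex $v$. The slanted edges of $v$ have colors $2u_v+O(t)$, and its horizontal edge has color $c_e+c_{e'}-2x_v=4u_v+O(t)$. This proves part (ii). \eop

\section{Summary and discussion}
\label{sum}

We have proved that the random edge model admits a local propagation rule with SOC. From any gauge invariant state, the network evolves to one in which half of the bulk triangles are flat. The avalanche size and area then follow a power law with $\alpha=4/3$, up to a scale of order $L^{3/2}$. The mechanism is conservation: a toppling transfers the slack of one triangle inequality between bulk vertices without creating any, while the other two inequalities become irrelevant as the network expands.

The expansion is linear with an open base. With a pumped base, all lengths grow as $t^{2+o(1)}$ and the limiting avalanche law is unchanged. This supplies a rule of the kind asked for in Ref.~\cite{CZ}, without the growing drive of Ref.~\cite{D1}. The acceleration comes from rare large avalanches that start on the base. It relies on our choice of a base move with zero mean change of slack. The bulk criticality does not need that move.

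Our results do not determine the exponent of the particular rule simulated in Ref.~\cite{CZ}, or of the random vertex rule of Ref.~\cite{AS}. Unlike those rules, ours singles out a lattice direction and changes an edge of each of two neighboring vertices. (A form of one-directional propagation was among the possibilities listed in Ref.~\cite{BG}.) It remains open whether SOC can be proved for an isotropic rule, or for a quantum evolution of the spins.

\end{document}
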